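# Convex Cost of Information without Boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordoli and Iijima (2025) show that a cost of bounded experiments is Blackwell monotone, mixture convex, sub-additive and identity additive exactly when it is a maximum of integrals of Rényi divergences. We remove the boundedness restriction, for any finite number of states and with no continuity axiom. Two further components appear: divergences that charge for ruling states out, and mixture-linear terms that depend only on the tails of the likelihood ratios. Tail terms cannot be omitted in general, but they vanish on every domain defined by moment conditions. We also weaken Blackwell monotonicity to the requirement that a bundle costs at least as much as each of its parts. The proof uses negative definite functions in place of large-sample comparisons of experiments.

## 1 Introduction

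### 1.1 Motivation and Overview

Much of the information that a decision maker (DM) can buy has unbounded likelihood ratios. A Gaussian signal can be arbitrarily persuasive, and a breakthrough in a bandit problem excludes a state altogether. An axiomatic theory of information cost should say how such experiments may be priced.

Bordoli and Iijima (2025, Theorem 1), henceforth BI, characterize convex costs by Blackwell monotonicity, mixture convexity, sub-additivity and identity additivity. They obtain the *Max-Rényi cost*
$$C(\mu)=\max_{m\in M}\int D_{\alpha,b}(\mu)\,dm(\alpha,b),\tag{1}$$
where $D_{\alpha,b}$ ranges over multi-state Rényi divergences and weighted Kullback–Leibler (KL) divergences. Their theorem covers experiments with bounded log-likelihood ratios. In their application, the formula is extended to other experiments by approximation.

This paper determines what the axioms themselves imply for those experiments. The cost may be defined on any class that contains the bounded experiments and is closed under garbling and bundling. Theorem 1 shows that the admissible costs are exactly the maxima of sums of three components:

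1. an integral of Rényi divergences, which may depend on the set of states that a signal leaves possible;
2. a weighted sum of KL divergences;
3. a *tail term*, which is additive, mixture linear, and zero on bounded experiments.

The theorem also uses a weaker monotonicity axiom. We assume that equivalent experiments have equal costs, and that adding an independent experiment never lowers the cost. Thus the result strengthens BI's theorem even for bounded experiments. For additive costs no monotonicity axiom is needed, and the representation is unique (Proposition 1).

Theorem 2 shows that tail terms vanish on the usual domains. In particular, (1) holds unchanged on all experiments with finite KL divergences. Explicit formulas also hold for all mutually absolutely continuous experiments, and for all experiments whose signal distributions overlap. On these domains Blackwell monotonicity follows from the other axioms. Section 4 treats finite action sets. Section 5 shows that neither the tail terms nor any of the four axioms can be dropped.

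### 1.2 Related Literature

Pomatto, Strack and Tamuz (2023) axiomatize KL costs. Mu, Pomatto, Strack and Tamuz (2021) characterize additive, Blackwell monotone functions of bounded two-state experiments. Haapasalo (2025, 2026) and Balsubramani (2026) treat many states, again with bounded likelihood ratios. The last paper proves uniqueness in that setting and shows that boundedness is needed for its representation. Like BI, these divergence characterizations rest on large-sample Blackwell dominance, developed for many states by Farooq, Fritz, Haapasalo and Tomamichel (2024). They do not assume mixture convexity, so they also admit Rényi orders above one.

Verhagen, Tomamichel and Haapasalo (2024) study large-sample dominance for finite-signal experiments with unequal supports. Support-dependent limits of Rényi divergences already arise there.

Fritz, Mu and Tamuz (2019) study additive, stochastically monotone statistics of real random variables. They construct statistics that measure tail thickness, and show that none exist on classes defined by finite moments. Proposition 3 and the first part of Theorem 2 adapt these two ideas.

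Our main tool is the Lévy–Khintchine formula of Berg, Christensen and Ressel (1984). We also use the description of experiments by conical measures (Le Cam, 1986), and the familiar device of linearizing a function with an invariant mean (see Benyamini and Lindenstrauss, 2000, Chapter 7).

## 2 Setting

Let $\Theta=\{1,\dots,n\}$ with $n\ge2$, and let $\Delta$ be the simplex of beliefs. Write $\Delta_I$ for the beliefs with support exactly $I\subseteq\Theta$. An ***experiment*** $\mu=(\mu_i)_{i\in\Theta}$ is a family of probability measures on a standard Borel signal space. Let $\pi^\mu$ be its distribution of posteriors under the uniform prior. Experiment $\nu$ is a garbling of $\mu$, written $\mu\succeq\nu$, exactly when $\pi^\mu$ is a mean-preserving spread of $\pi^\nu$. Throughout, we identify experiments with the same $\pi^\mu$.

The ***bundle*** $\mu\otimes\nu$ reveals conditionally independent signals from both experiments. The ***mixture*** $a\mu+(1-a)\nu$ runs $\mu$ with probability $a$ and $\nu$ otherwise, and reveals which was run.

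A ***domain*** $\mathcal D$ is a class of experiments that is closed under garbling and bundling and contains the class $\mathcal E_b$ of experiments with bounded log-likelihood ratios. A mixture is a garbling of the corresponding bundle, so domains are convex. A ***cost function*** is a map $C:\mathcal D\to\mathbb R_+$.

**Remark 1.** This setting covers costs on *all* experiments with values in $[0,\infty]$. If such a cost is Blackwell monotone, sub-additive and finite on $\mathcal E_b$, then $\{C<\infty\}$ is a domain.

Finiteness on $\mathcal E_b$ is automatic once we merge states that no finite-cost experiment distinguishes. Some finite-cost bundle then distinguishes all states, and repeating it yields estimators of the state whose transition matrix $P$ tends to the identity. For bounded $\mu$, the rows of $P^{-1}\mu$ are eventually probability measures. Hence $\mu$ is a garbling of such an estimator.

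We next define the divergences. Let $\Omega$ be the set of pairs $\omega=(\alpha,J)$ with $\alpha\in\Delta$ and $\operatorname{supp}\alpha\subseteq J\subseteq\Theta$. It is a finite disjoint union of simplices, hence compact. For $v\in\mathbb R^n_+$, put $f_\omega(v)=\prod_{j\in J}v_j^{\alpha_j}$ if $v_j>0$ for all $j\in J$, and $f_\omega(v)=0$ otherwise. For any dominating measure $\lambda$, define
$$H_\omega(\mu)=\int f_\omega\Big(\frac{d\mu_1}{d\lambda},\dots,\frac{d\mu_n}{d\lambda}\Big)d\lambda,\qquad K_\omega(\mu)=-\log H_\omega(\mu).$$
Thus $K_\omega$ is an unnormalized Rényi divergence, computed from the signals that exclude no state in $J$. The function $H_\omega$ is linear in mixtures, multiplicative in bundles, and continuous in $\omega$. Since $f_\omega$ is a limit of weighted geometric means, it is concave. Hence $K_\omega$ is nonnegative and cannot increase under garbling.

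When $J=\Theta$ we write $H_\alpha$ and $K_\alpha$. The divergences in (1) are indexed by $(\alpha,b)\in\Delta^2$:
$$D_{\alpha,b}(\mu)=\begin{cases}K_\alpha(\mu)/(1-\max_i\alpha_i)&\text{if $\alpha$ is not a vertex},\\ \sum_{j\ne i}b_j\,\mathrm{KL}(\mu_i\|\mu_j)&\text{if }\alpha_i=1.\end{cases}$$

Given a domain, let $\mathcal F$ be the family of sets $I$ such that $\pi^\mu(\Delta_I)>0$ for some $\mu\in\mathcal D$. Let $\Omega_{\mathcal D}$ consist of those $\omega=(\alpha,J)$ with $J\in\mathcal F$ for which $K_\omega$ is not identically zero on $\mathcal D$.

## 3 Main Results

### 3.1 Main Axioms

The first three axioms are those of BI. A cost function is

- ***mixture convex*** if $C(a\mu+(1-a)\nu)\le aC(\mu)+(1-a)C(\nu)$ for all $\mu,\nu$ and $a\in(0,1)$;
- ***sub-additive*** if $C(\mu\otimes\nu)\le C(\mu)+C(\nu)$ for all $\mu,\nu$;
- ***identity additive*** if $C(\mu^{\otimes k})=kC(\mu)$ for all $\mu$ and $k\in\mathbb N$;
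- ***bundle monotone*** if $C(\mu\otimes\nu)\ge C(\mu)$ for all $\mu,\nu$.

Equality in the first two conditions defines ***mixture linear*** and ***additive*** costs. A cost is ***Blackwell monotone*** if $\mu\succeq\nu$ implies $C(\mu)\ge C(\nu)$. Bundle monotonicity imposes this only for garblings that discard an independent signal.

### 3.2 General Representation

A ***tail term*** is an additive, mixture-linear function $\tau:\mathcal D\to\mathbb R_+$ that vanishes on $\mathcal E_b$. Lemma A.3 justifies the name: for every $\varepsilon>0$, a tail term depends only on the distribution of those posteriors that give some state a probability in $(0,\varepsilon)$.

A ***triple*** $(m,\beta,\tau)$ consists of a Borel measure $m$ on $\Omega_{\mathcal D}$, possibly infinite, nonnegative weights $(\beta_{ij})_{i\ne j}$, and a tail term $\tau$. We use the convention $0\cdot\infty=0$.

**Theorem 1.** *Let $\mathcal D$ be any domain. A cost function $C$ on $\mathcal D$ is bundle monotone, mixture convex, sub-additive and identity additive if and only if there is a set $M$ of triples such that, for every $\mu\in\mathcal D$,*
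$$C(\mu)=\max_{(m,\beta,\tau)\in M}\Big\{\int K_\omega(\mu)\,dm(\omega)+\sum_{i\ne j}\beta_{ij}\,\mathrm{KL}(\mu_i\|\mu_j)+\tau(\mu)\Big\}.\tag{2}$$
*Such a cost is Blackwell monotone if and only if $M$ can be chosen so that all its tail terms are Blackwell monotone.*

Within each triple, all departures from mixture linearity therefore come from Rényi divergences, however heavy the tails may be.

The proof first writes $C$ as a maximum of costs that are both additive and mixture convex. For each of these, we consider the marginal cost of running an experiment with a small probability. Convexity makes this marginal cost a negative definite function on the semigroup of experiments. The jump part of its Lévy–Khintchine formula yields $m$, and the additive part yields $\beta$ and $\tau$.

### 3.3 Special Cases

We begin with additive costs.

**Proposition 1.** *A cost function on any domain is additive and mixture convex if and only if it has the form (2) with a single triple. The triple is unique. The cost is Blackwell monotone if and only if its tail term is.*

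Call $\mu$ ***overlapping*** if $\pi^\mu(\Delta_\Theta)>0$, so that with positive probability no state is excluded. Call $\mathcal D$ a ***moment domain*** if there are Borel functions $g_1,g_2,\ldots:\Delta\to[0,\infty]$ such that

- every $\mu\in\mathcal D$ satisfies $\int g_k\,d\pi^\mu<\infty$ for all $k$, and
- every overlapping experiment satisfying these conditions belongs to $\mathcal D$.

The following are moment domains, in decreasing order:

- $\mathcal E_{ov}$, all overlapping experiments;
- $\mathcal E_{ac}$, all experiments whose signal distributions are mutually absolutely continuous;
- $\mathcal E_{KL}$, all experiments with finite KL divergences;
- $\mathcal E_{mom}$, all experiments whose log-likelihood ratios have finite moments of every order, as in Pomatto, Strack and Tamuz (2023).

For the first two, take $g_k=0$ and $g_k=\infty\cdot1_{\Delta\setminus\Delta_\Theta}$, respectively. The last two are closed under garbling because $y\mapsto(\log^+(1/y))^r$ is convex for $r\geq1$.

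**Theorem 2.**

1. *On $\mathcal E_b$ and on every moment domain, the only tail term is zero. On these domains, the four axioms of Theorem 1 imply Blackwell monotonicity.*
2. *Let $\mathcal D$ be $\mathcal E_b$ or a moment domain contained in $\mathcal E_{KL}$, such as $\mathcal E_{mom}$ or $\mathcal E_{KL}$. The four axioms hold if and only if $C$ has the form (1) for a weakly compact set $M$ of finite measures.*
3. *On $\mathcal E_{ov}$, the four axioms hold if and only if*
$$C(\mu)=\max_{m\in M}\int K_\omega(\mu)\,dm(\omega)$$
*for a weakly compact set $M$ of finite measures on $\Omega$. The same is true on $\mathcal E_{ac}$, with the measures carried by $\{J=\Theta\}$.*

The case $\mathcal D=\mathcal E_b$ of the second part is BI's Theorem 1 under the weaker monotonicity axiom.

## 4 Application

Suppose the DM has finitely many actions and chooses a stochastic choice rule, as in Section 4 of BI. Such a rule is a finite-signal experiment. It is unbounded whenever some action is taken in one state but never in another. Tail terms play no role in this problem, whatever the domain.

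**Proposition 2.** *Tail terms vanish on finite-signal experiments. Moreover, if $C$ is given by (2), then for every $\mu\in\mathcal D$,*
$$\sup\{C(\nu):\mu\succeq\nu,\ \nu\text{ has finitely many signals}\}=\sup_{(m,\beta,\tau)\in M}\Big\{\int K_\omega(\mu)\,dm+\sum_{i\ne j}\beta_{ij}\mathrm{KL}(\mu_i\|\mu_j)\Big\}.$$

The support-dependent divergences do matter here. For $\alpha_1=1$ and $J=\{1,2\}$,
$$K_\omega(\mu)=-\log\sum_{s:\,\mu_2(s)>0}\mu_1(s).$$
This is a charge for obtaining, in state 1, conclusive evidence against state 2. It satisfies all of BI's axioms on $\mathcal E_{ov}$ and vanishes on $\mathcal E_b$. Hence extension by approximation is only one of the extensions that their axioms allow. Theorem 1 describes all of them.

## 5 Discussions

### 5.1 Tail Terms Are Needed

One might hope that (1) holds on every domain with finite KL divergences. This is false.

**Proposition 3.** *For $\mu\in\mathcal E_{KL}$, let*
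$$T(\mu)=\limsup_{x\to\infty}\ x^2\,\mu_1\Big(\log\frac{d\mu_1}{d\mu_2}>x\Big).$$
*Then $\{T<\infty\}$ is a domain on which $T$ is Blackwell monotone and satisfies the four axioms. The cost $T$ is nonzero, but every triple in any representation (2) of it has $m=0$ and $\beta=0$.*

We have described tail terms by their properties and have not parametrized them. By Lemma A.3, a nonzero tail term induces a finitely additive measure that is not countably additive, so these objects resemble Banach limits.

### 5.2 Each Axiom Is Needed

On $\mathcal E_b$, each of the following costs satisfies three of the four axioms and violates the remaining one.

- Mutual information violates identity additivity.
- The Rényi divergence of order two violates mixture convexity.
- The cost equal to $\mathrm{KL}(\mu_1\|\mu_2)$ when $\pi^\mu$ has finite support, and to zero otherwise, violates bundle monotonicity. The other axioms hold because a bundle or proper mixture of bounded experiments has finitely many posteriors exactly when both components do.
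- The cost constructed in Appendix C violates sub-additivity.

## Appendix A: Preliminaries

### A.1 The Algebra of Experiments

Let $\mathbb M$ be the space of finite signed Borel measures on $\Delta$, with the total variation norm and the setwise order. Extend functions on $\Delta$ to $\mathbb R^n_+$ by homogeneity of degree one, and write $\langle x,f\rangle=\int f\,dx$. Operations on vectors are coordinatewise. Let $\mathbf 1_I$ be the indicator vector of $I$, and $\mathbf 1=\mathbf 1_\Theta$. For $x,y\in\mathbb M$ and $v\in\mathbb R_+^n$, define
$$\langle xy,f\rangle=\iint f(pp')\,dx(p)\,dy(p'),\qquad\langle[v],f\rangle=f(v),\qquad E(x)=\int p\,dx(p).$$
Then $\mathbb M$ is a commutative algebra with unit $1=[\mathbf 1]$. Moreover $[v][w]=[vw]$, $\|xy\|\le\|x\|\|y\|$ and $E(xy)=E(x)E(y)$.

Identify $\mu$ with $n\pi^\mu$. Experiments are then exactly the $x\ge0$ with $E(x)=\mathbf 1$. Bundles are products, mixtures are convex combinations, $1$ is the uninformative experiment, and $H_\omega(\mu)=\langle\mu,f_\omega\rangle$. We use the following notation.

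- $x_{(t)}=(1-t)1+tx$.
- If $x\ge0$ and $E(x)\le\mathbf 1$, then $\overline x$ is the experiment $x+[\mathbf 1-E(x)]$. If $x\le\mu$, then $\mu\succeq\overline x$, because $\overline x$ pools $\mu-x$ into one signal.
- $\Delta^s$ is the set of beliefs whose nonzero coordinates are all at least $e^{-s}$. These sets increase to $\Delta$ as $s\to\infty$.
- $S_r=\int_{[-r,r]^n}[e^z]\,dz$. By symmetry, $\hat S_r=S_r/E_1(S_r)$ is a bounded experiment. Put $\sigma=\hat S_1$.

The signal distributions of $\sigma$ are pairwise distinct. Hence its KL divergences are positive, and $K_\alpha(\sigma)>0$ unless $\alpha$ is a vertex. Multiplication by $[e^z]$ translates the cube defining $S_r$. Therefore $z\mapsto[e^z]\sigma$ is norm continuous, and
$$[e^z]S_{r+s}\ge S_r\quad\text{if }\|z\|_\infty\le s.\tag{3}$$

Fix a domain $\mathcal D$, and put
$$\mathbb A=\{x\in\mathbb M:|x|\le c\mu\text{ for some }c>0,\ \mu\in\mathcal D\},\qquad\mathcal I=\{h\in\mathbb A:E(h)=0\}.$$
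Since $\mathcal D$ is convex and closed under products, $\mathbb A$ is an algebra and $\mathcal I$ is an ideal of it.

**Lemma A.1.**

1. *$\mathbb A$ contains all measures with compact support in $\Delta_\Theta$, and all $[v]$ with $\operatorname{supp}v\in\mathcal F$. The family $\mathcal F\cup\{\emptyset\}$ is closed under intersection.*
2. *If $0\le x\in\mathbb A$ and $\|x\|\le1/8$, then $\overline x\in\mathcal D$. Every $h\in\mathcal I$ with $\|h\|\le1/8$ is a difference of two members of $\mathcal D$. Hence $\operatorname{span}\mathcal D=\mathbb R1\oplus\mathcal I$.*
3. *For every $\mu\in\mathcal D$ there are $\nu,\rho\in\mathcal D$ and $t>1$ such that $\rho\,(\mu\nu)_{(t)}\in\mathcal D$.*

*Proof.* **First part.** If $x\ge0$ has compact support in $\Delta_\Theta$, then $\overline{\varepsilon x}$ is a bounded experiment for small $\varepsilon$. For $\mu\in\mathcal D$, let $\mu^I$ be its restriction to $\Delta_I$, and let $v^I=E(\mu^I)$. The garbling $\mu^\flat=\sum_I[v^I]$ lies in $\mathcal D$. If $\mu^I\ne0$, then $v^I$ has support $I$, and multiplying $[v^I]$ by the elements $[e^z]$ gives every $[v]$ with that support. Finally, bundling intersects the supports of posteriors.

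**Second part.** Put $y=4x$, and choose an integer $N$ such that $y/N$ lies below a member of $\mathcal D$. Then $\overline{y/N}\in\mathcal D$. The binomial formula and Bernoulli's inequality give
$$\big(\overline{y/N}\big)^N\ge y[v],\qquad v=(\mathbf 1-E(y)/N)^{N-1}\in[1/2,1]^n.$$
Multiplying by the bounded experiment $\overline{[1/(4v)]}$ gives a member of $\mathcal D$ that lies above $y/4=x$. So $\overline x\in\mathcal D$. For $h\in\mathcal I$ we have $E(h^+)=E(h^-)$, so $h=\overline{h^+}-\overline{h^-}$ when $\|h\|\le 1/8$.

**Third part.** Choose $s$ such that $\mu^I(\Delta^s)>0$ whenever $\mu^I\ne0$. For $p\in\Delta_I\cap\Delta^s$, we can write $[p]=[\mathbf 1_I][e^z]$ with $\|z\|_\infty\le s$. Thus (3) gives
$$\mu^IS_{s+1}\ge\mu^I(\Delta^s)[\mathbf 1_I]S_1,\qquad S_1S_{s+2}\ge2^nS_{s+1}.$$
Also $\mu\mu^\flat\ge\sum_I\mu^I[v^I]$. With $\nu=\hat S_{s+2}$ and $\rho=\mu^\flat\sigma$, it follows that $\mu\nu\rho\ge\delta\rho$ for some $\delta\in(0,1)$.

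Write $\mu\nu\rho=\delta\rho+(1-\delta)\xi$, where $\xi$ is an experiment, possibly outside $\mathcal D$. Since $\rho^2\succeq\rho$, $\rho\xi\succeq\xi$ and $\xi^2\succeq\xi$,
$$(\mu\nu\rho)^2\succeq\delta^2\rho+(1-\delta^2)\xi=\rho\,(\mu\nu)_{(1+\delta)}.$$
The right side therefore lies in $\mathcal D$. ∎

Since $E_1=1$ on $\mathcal D$, every mixture-linear function on $\mathcal D$ extends uniquely to a linear function on its span. We use the same symbol for the extension.

### A.2 Multiplicative Functions

Let $\hat{\mathcal D}$ be the set of multiplicative maps $\chi:\mathcal D\to[-1,1]$ with $\chi(1)=1$. It is compact under pointwise convergence. We use the following result, which holds for every commutative semigroup with a unit.

**Theorem A.1** (Berg, Christensen and Ressel, 1984, Theorem 4.3.20). *Let $L:\mathcal D\to\mathbb R_+$ satisfy $L(1)=0$. Suppose $\sum_{k,l}c_kc_lL(x_kx_l)\le0$ for all finite families $x_k\in\mathcal D$ and $c_k\in\mathbb R$ with $\sum_kc_k=0$. Then there is a unique pair consisting of an additive $q:\mathcal D\to\mathbb R_+$ and a Radon measure $m$ on $\hat{\mathcal D}\setminus\{1\}$ such that*
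$$L(\mu)=q(\mu)+\int(1-\chi(\mu))\,dm(\chi).\tag{4}$$
*Moreover, $q(\mu)=\lim_kL(\mu^k)/k$.*

**Lemma A.2.** *The map $\omega\mapsto H_\omega$ is a homeomorphism from $\Omega_{\mathcal D}$ onto a closed subset of $\hat{\mathcal D}\setminus\{1\}$. This subset contains every mixture-linear $\chi\ne1$ with $\chi(\sigma)\ne0$.*

*Proof.* Let $\chi\ne1$ be mixture linear, and choose $h_0\in\mathcal I$ with $\chi(h_0)=1$. The formula $\tilde\chi(x)=\chi(xh_0)$ defines a multiplicative linear extension of $\chi$ to $\mathbb A$. Any such extension must satisfy this formula, so it is unique. Lemma A.1(2) gives $|\chi(h)|\le16\|h\|$ on $\mathcal I$, so $\tilde\chi$ is norm bounded.

Suppose $\chi(\sigma)\ne0$, and put $f(v)=\tilde\chi([v])$ for $\operatorname{supp}v\in\mathcal F\cup\{\emptyset\}$. The map $p\mapsto[p]\sigma$ is bounded, and norm continuous on each $\Delta_I$. Hence $\mu\sigma=\int[p]\sigma\,d\mu(p)$ as a Bochner integral in the closure of $\mathbb A$. Applying $\tilde\chi$ and dividing by $\chi(\sigma)$ gives $\chi(\mu)=\langle\mu,f\rangle$.

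The function $f(e^z)=\tilde\chi([e^z]\sigma)/\chi(\sigma)$ is continuous and multiplicative, and $f(\mathbf 1)=1$. So $f(e^z)=e^{\alpha\cdot z}$ for some $\alpha\in\mathbb R^n$. Homogeneity gives $\sum_i\alpha_i=1$, and boundedness on $\Delta_\Theta$ gives $\alpha\ge0$.

Each $f(\mathbf 1_I)$ is $0$ or $1$, and $f(\mathbf 1_{I\cap I'})=f(\mathbf 1_I)f(\mathbf 1_{I'})$. Let $J$ be the intersection of all $I$ with $f(\mathbf 1_I)=1$. Then $f(\mathbf 1_I)=1$ exactly when $I\supseteq J$, and $J\in\mathcal F$ because $f(0)=0$. The quantity $e^{\alpha\cdot z}=f(\mathbf 1_Je^z)$ does not depend on coordinates outside $J$, so $\operatorname{supp}\alpha\subseteq J$. Thus $\chi=H_{(\alpha,J)}$.

For any $\omega\in\Omega_{\mathcal D}$, the unique extension of $H_\omega$ is $\langle\cdot,f_\omega\rangle$. Its values at $[e^z]$ and $[\mathbf 1_I]$ determine $\omega$, so the map is injective on $\Omega_{\mathcal D}$. It is continuous on the compact set $\{\omega:J\in\mathcal F\}$, in which $\Omega_{\mathcal D}$ is the preimage of $\hat{\mathcal D}\setminus\{1\}$. Its restriction to $\Omega_{\mathcal D}$ is therefore a closed map into $\hat{\mathcal D}\setminus\{1\}$. ∎

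### A.3 Additive, Mixture-Linear Functions

**Lemma A.3.** *Let $q:\mathcal D\to\mathbb R_+$ be additive and mixture linear. Then*
$$q(\mu)=\sum_{i\ne j}\beta_{ij}\mathrm{KL}(\mu_i\|\mu_j)+\tau(\mu)$$
*for unique weights $\beta\ge0$ and a unique tail term $\tau$. If $q$ is Blackwell monotone, so is $\tau$. Every tail term extends to a positive linear functional on $\mathbb A$ that vanishes on measures carried by any $\Delta^s$.*

*Proof.* **Step 1: decomposition by state.** Additivity gives $q(1)=0$ and $q((\mu-1)(\nu-1))=0$. So $q(hh')=0$ for $h,h'\in\mathcal I$. Let $u_i=[\mathbf 1+\mathbf 1_{\{i\}}]-1$, so that $E(u_i)=\mathbf 1_{\{i\}}$, and define
$$q_i(x)=q\big(u_i^2\,(x-E_i(x)1)\big),\qquad x\in\mathbb A.$$
Since $\sum_iu_i^2-1\in\mathcal I$, we have $q=\sum_iq_i$ on $\mathcal D$. Since $u_i(x-E_i(x)1)\in\mathcal I$ for every $x$, we also have
$$q_i(xy)=E_i(x)q_i(y)+E_i(y)q_i(x).\tag{5}$$

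**Step 2: measures with compact support in $\Delta_\Theta$.** Map such a measure $x$ to the image of $p_i\,dx(p)$ under $p\mapsto(\log(p_i/p_j))_{j\ne i}$. This is an isomorphism onto the convolution algebra of compactly supported measures on $\mathbb R^{n-1}$, and it turns $E_i$ into total mass.

Fix a test function $\psi$ with integral one. Let $\lambda$ have zero mass and zero first moments. Then so does the test function $\lambda*\psi$. A test function with integral zero is a sum of partial derivatives of test functions. Applying this fact twice gives $\lambda*\psi=\sum_{a,b}\partial_a\partial_bg_{ab}$ with test functions $g_{ab}$. By (5),
$$q_i(\lambda)=q_i(\lambda*\psi*\psi)=\sum_{a,b}q_i(\partial_ag_{ab}*\partial_b\psi)=0.$$
Since also $q_i(1)=0$, the functional $q_i$ is a linear combination of first moments. That is, for some real $\beta_{ij}$,
$$q_i(x)=\sum_{j\ne i}\beta_{ij}\int p_i\log\frac{p_i}{p_j}\,dx(p).\tag{6}$$

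**Step 3: other supports.** Let $I\in\mathcal F$. Since $[\mathbf 1_I]^2=[\mathbf 1_I]$, equation (5) gives $q_i([\mathbf 1_I])=0$. Hence $q_i(y[\mathbf 1_I])$ equals $q_i(y)$ if $i\in I$, and zero otherwise. Taking $y=[e^z]$ shows that $\beta_{ij}=0$ when $i\in I$ and $j\notin I$.

Every measure carried by $\Delta_I\cap\Delta^s$ has the form $y[\mathbf 1_I]$ with $y$ as in Step 2. So (6) holds for every $x\in\mathbb A$ carried by some $\Delta^s$, with terms having $\beta_{ij}=0$ or $p_i=0$ read as zero.

**Step 4: positivity.** Let $k_{ij}(p)=p_i\log(p_i/p_j)-p_i+p_j\in[0,\infty]$, so that $\langle\mu,k_{ij}\rangle=\mathrm{KL}(\mu_i\|\mu_j)$. Put
$$\kappa=\sum_{i\ne j}\beta_{ij}k_{ij},\qquad Q=\sum_iq_i+\sum_{i\ne j}\beta_{ij}(E_j-E_i).$$
Then $Q=q$ on $\mathcal D$, and $Q(x)=\langle x,\kappa\rangle$ when $x$ is carried by some $\Delta^s$. For $0\le x\in\mathbb A$ and small $\varepsilon>0$,
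$$0\le q(\overline{\varepsilon x})=\varepsilon Q(x)+\kappa(\mathbf 1-\varepsilon E(x))=\varepsilon Q(x)+O(\varepsilon^2).$$
So $Q$ is a positive functional, and $\kappa\geq0$ on strictly positive vectors. As $p_j\downarrow0$ with the other coordinates fixed and positive,
$$\kappa(p)=\Big(\sum_{i\ne j}\beta_{ij}p_i\Big)\log\frac1{p_j}+O(1).$$
Therefore $\beta\ge0$. The same two expansions, with $x=[p]$, recover $\beta$ from the values of $q$ on $\mathcal E_b$. This gives uniqueness.

For $0\le x\in\mathbb A$, monotone convergence now gives $\langle x,\kappa\rangle\le Q(x)<\infty$. Hence $\tau=Q-\langle\cdot,\kappa\rangle$ is a positive linear functional that vanishes on measures carried by any $\Delta^s$. Its restriction to $\mathcal D$ is a tail term. If $q$ is itself a tail term, then $\beta=0$ and $\tau$ is the claimed extension.

**Step 5: monotonicity.** Suppose $q$ is Blackwell monotone, and let $\mu\succeq\nu$. Some mean-preserving kernel carries $\nu$ to $\mu$. Let $y_s$ be the restriction of $\nu$ to $\Delta\setminus\Delta^s$, and let $x_s\le\mu$ be its image under that kernel. Then $E(x_s)=E(y_s)$ and $\overline{x_s}\succeq\overline{y_s}$. Therefore
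$$\tau(\nu)=\tau(y_s)\le Q(y_s)\le Q(x_s)\le\langle x_s,\kappa\rangle+\tau(\mu).$$
Since $\|x_s\|=\|y_s\|\to0$, $x_s\le\mu$ and $\kappa$ is $\mu$-integrable, we have $\langle x_s,\kappa\rangle\to0$. ∎

## Appendix B: Proofs of Main Results

### B.1 Proof of Proposition 1

The "if" statements follow from the properties of $K_\omega$ and KL divergence. For the converse, let $A:\mathcal D\to\mathbb R_+$ be additive and mixture convex.

**Step 1: quotients of experiments.** The set $\mathcal D_0=\{\nu_{(t)}:\nu\in\mathcal D,\ 0\le t<1\}$ contains $1$ and is closed under products. Let $\mathbb B$ be the algebra of fractions $y/x$ with $y\in\operatorname{span}\mathcal D$ and $x\in\mathcal D_0$. As usual, $y/x=y'/x'$ means that $yx'z=y'xz$ for some $z\in\mathcal D_0$. Put
$$\mathcal G=\{\mu/x:\mu\in\mathcal D,\ x\in\mathcal D_0\},\qquad A(\mu/x)=A(\mu)-A(x).$$
This extension of $A$ is well defined and additive. Passing to common denominators shows that $\mathcal G$ is convex and that $A$ is convex on it. The functional $E_1$ extends to $\mathbb B$ and equals one on $\mathcal G$. Its kernel consists of the multiples of differences of members of $\mathcal G$.

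**Step 2: the marginal cost is mixture linear.** For $g\in\mathcal G$, let
$$L(g)=\lim_{t\downarrow0}A(g_{(t)})/t.$$
By convexity, the limit exists in $[-\infty,A(g)]$, and $L$ is convex. Clearly $L\ge0$ on $\mathcal D$. If $g=\mu/\nu_{(t)}$, then $\mu=(1-t)g+tg\nu$. Thus $0\le(1-t)L(g)+tA(g\nu)$, and $L(g)$ is finite.

For $w,r\in\mathcal G$, we have
$$(1-t)^2\,1+2t(1-t)w+t^2r=(1-t^2)\,w_{(2t/(1+t))}+t^2r.$$
Convexity therefore gives
$$\limsup_{t\downarrow0}\frac1tA\big((1-t)^2\,1+2t(1-t)w+t^2r\big)\le2L(w).\tag{7}$$
With $w=(g+g')/2$ and $r=gg'$, the argument of $A$ is $g_{(t)}g'_{(t)}$. So $L(g)+L(g')\le2L((g+g')/2)$. A convex function with this property is affine. Extend $L$ linearly to $\mathbb B$, noting that $L(1)=0$.

**Step 3: the marginal cost is negative definite.** We claim that
$$L(h^2)\le0\quad\text{whenever }h\in\mathbb B\text{ and }E_1(h)=0.\tag{8}$$
We may take $h=g-g'$ with $g,g'\in\mathcal G$. Let $w=\frac14(g+g'+g^2+g'^2)$. The elements $w\pm h/4$ and $w'=w-h^2/4=\frac14(g+g'+2gg')$ lie in $\mathcal G$.

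Fix $0<t\le1/2$, and consider $\varphi(s)=A(w_{(t)}^2-sh^2)$ for $0\le s\le t(1-t)/2$. At the right endpoint, the argument of $A$ is $(1-t)^2\,1+2t(1-t)w'+t^2w^2\in\mathcal G$. So $\varphi$ is defined and convex on the whole interval. Convexity and additivity give
$$\varphi(0)=2A(w_{(t)})\le A\big(w_{(t)}+\tfrac t4h\big)+A\big(w_{(t)}-\tfrac t4h\big)=\varphi(t^2/16).$$
Since $t^2/16\le t(1-t)/2$, convexity of $\varphi$ yields $\varphi(0)\le\varphi(t(1-t)/2)$. Dividing by $t$ and using (7), we get $L(w)\le L(w')$. This is (8).

**Step 4: the Lévy measure.** By (8), Theorem A.1 applies to $L$ on $\mathcal D$, so (4) holds. If $x_k\in\mathcal D$ and $\sum_kc_k=0$, then
$$-L\Big(\Big(\sum_kc_kx_k\Big)^2\Big)=\int\Big(\sum_kc_k\chi(x_k)\Big)^2dm(\chi).$$
Apply this to $\mu$, $\nu$ and $a\mu+(1-a)\nu$, with coefficients $a$, $1-a$ and $-1$. The left side is zero, so the continuous integrand vanishes on the support of $m$. Thus every $\chi$ in the support is mixture linear. By (4), so is $q$.

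**Step 5: integrating the marginal cost.** We claim that if $\mu\in\mathcal D$ and $\chi(\mu)\ge0$ for $m$-almost every $\chi$, then
$$\lim_{t\uparrow1}A(\mu_{(t)})=q(\mu)-\int\log\chi(\mu)\,dm(\chi).\tag{9}$$
The function $F(t)=A(\mu_{(t)})$ is convex and satisfies $0\le F(t)\le tA(\mu)$. On $[0,1)$ it is therefore the integral of its right derivative.

Fix $t\in[0,1)$, and put $h=1-\mu$ and $y=h/\mu_{(t)}$. The identity
$$\mu_{(t+\varepsilon(1-t))}=\mu_{(t)}\cdot(\mu/\mu_{(t)})_{(\varepsilon)}$$
gives $(1-t)F'_+(t)=L(\mu/\mu_{(t)})$. Since $\mu/\mu_{(t)}=1-(1-t)y$, we obtain $F'_+(t)=-L(y)$. Next, $y=h+thy$ implies
$$y=\sum_{j=1}^Nt^{j-1}h^j+t^Nh^Ny.$$
By (4) and the binomial formula, $-L(h^j)=\int(1-\chi(\mu))^j\,dm$ for $j\ge2$. For $j=1$ there is the additional term $q(\mu)$. By (8), the Cauchy–Schwarz inequality applies to the form $-L(hh')$ on $\ker E_1$, and gives
$$L(h^Ny)^2\le|L(h^{2N})|\,|L(y^2)|\le L(\mu)\,|L(y^2)|.$$
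The last step uses $0\le\chi(\mu)\le1$ almost everywhere. Letting $N\to\infty$,
$$F'_+(t)=q(\mu)+\int\frac{1-\chi(\mu)}{1-t+t\chi(\mu)}\,dm(\chi).$$
Integrating over $t$ proves (9).

**Step 6: the representation.** Since $\chi(\sigma^2)\ge0$ for all $\chi$, equation (9) applies to $\sigma^2$. Its left side is finite, so $\chi(\sigma)\ne0$ almost everywhere. By Step 4 and Lemma A.2, we may regard $m$ as a measure on $\Omega_{\mathcal D}$. Each $H_\omega$ is nonnegative, so (9) now holds for every $\mu\in\mathcal D$. Thus
$$B(\mu):=q(\mu)+\int K_\omega(\mu)\,dm(\omega)=\lim_{t\uparrow1}A(\mu_{(t)})\le A(\mu).$$

Given $\mu$, take $\nu$ and $\rho$ from Lemma A.1(3). The function $t\mapsto A(\rho\,(\mu\nu)_{(t)})$ is convex on an interval with $1$ in its interior, so it is continuous at $1$. For $0\le t\le1$ it equals $A(\rho)+A((\mu\nu)_{(t)})$. Hence $A(\mu\nu)=B(\mu\nu)$. Since $A-B$ is additive and nonnegative, $A(\mu)=B(\mu)$. Applying Lemma A.3 to $q$ gives the required triple.

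**Step 7: uniqueness and monotonicity.** Take any triple that represents $A$. Its measure is locally finite, because near each point of $\Omega_{\mathcal D}$ some $K_\omega(\mu)$ is bounded away from zero. By Lemma A.2, it defines a Radon measure on $\hat{\mathcal D}\setminus\{1\}$.

As $t\downarrow0$, the ratio $K_\omega(\mu_{(t)})/t$ tends to $1-H_\omega(\mu)$ and is dominated by $K_\omega(\mu)$. So the triple gives a representation (4) of $L$. Theorem A.1 determines $m$ and $q$, and Lemma A.3 determines $\beta$ and $\tau$.

If $A$ is Blackwell monotone, then so are $L$ and $q(\mu)=\lim_kL(\mu^k)/k$. By Lemma A.3, so is $\tau$. ∎

### B.2 Proof of Theorem 1

A finite-valued maximum of nonnegative, additive, mixture-convex functions satisfies the four axioms. It is Blackwell monotone if those functions are.

Conversely, let $C$ satisfy the axioms, and fix $\mu\in\mathcal D$. By Proposition 1, it suffices to find an additive, mixture-convex $A$ with $0\le A\le C$ and $A(\mu)=C(\mu)$, which is Blackwell monotone if $C$ is. Define
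$$G(\rho)=\lim_{k\to\infty}\big(C(\mu^k\rho)-kC(\mu)\big).$$
The sequence is nonincreasing by sub-additivity. It is nonnegative by bundle monotonicity and identity additivity. The limit $G$ is mixture convex and satisfies
$$0\le G(\rho\nu)-G(\rho)\le C(\nu),\qquad G(\rho\mu)-G(\rho)=C(\mu).\tag{10}$$

Every commutative semigroup has an invariant mean (see Day, 1957). That is, there is a positive linear functional $\mathfrak m$ on the bounded functions on $\mathcal D$ that preserves constants and is unchanged by the substitutions $\rho\mapsto\rho\nu$. Put
$$A(\nu)=\mathfrak m\big(\rho\mapsto G(\rho\nu)-G(\rho)\big).$$
By (10), this is well defined, $0\le A\le C$, and $A(\mu)=C(\mu)$. Invariance and the identity
$$G(\rho\nu\nu')-G(\rho)=\big(G(\rho\nu\nu')-G(\rho\nu)\big)+\big(G(\rho\nu)-G(\rho)\big)$$
show that $A$ is additive. For each $\rho$, the function $\nu\mapsto G(\rho\nu)-G(\rho)$ is mixture convex, and is Blackwell monotone if $C$ is. Positivity of $\mathfrak m$ passes both properties to $A$. ∎

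### B.3 Proof of Theorem 2

**First part.** The claim for $\mathcal E_b$ holds by definition. Let $\mathcal D$ be a moment domain, let $\mu\in\mathcal D$, and let $\tau$ be a tail term, extended as in Lemma A.3. Each $g_k$ is finite on $\Delta_\Theta$, since every such belief is an atom of a bounded experiment.

For each $N\geq1$, choose $s_N$ so large that the restriction $x_N$ of $\mu$ to $\Delta\setminus\Delta^{s_N}$ satisfies
$$\int(1+g_1+\dots+g_N)\,dx_N\le2^{-N-1}.$$
Then $x=\sum_Nx_N$ has norm at most $1/2$ and integrates every $g_k$. So $\overline x$ is overlapping and belongs to $\mathcal D$. Since $\tau(x_N)=\tau(\mu)$ for all $N$, positivity gives $\tau(\overline x)\ge N\tau(\mu)$ for all $N$. Thus $\tau(\mu)=0$. Blackwell monotonicity follows from Theorem 1.

In the remaining two parts, the "if" directions follow as in Theorem 1.

**Second part.** Here $\mathcal F=\{\Theta\}$. Define the compact sets
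$$Z_i=\{(\alpha,b)\in\Delta^2:\ b_i=0,\ \alpha_i=\max_j\alpha_j,\ \alpha_j=(1-\alpha_i)b_j\text{ for }j\ne i\},\qquad Z=\bigcup_iZ_i.$$
On $Z_i$, put $\varepsilon=1-\alpha_i$ and $Y=\sum_jb_j\log(d\mu_i/d\mu_j)$. Then $H_\alpha(\mu)=\int e^{-\varepsilon Y}d\mu_i$, and for $\varepsilon>0$,
$$\Big|\frac{1-e^{-\varepsilon Y}}\varepsilon\Big|\le|Y|+e^{-Y}\le\sum_j\Big(\Big|\log\frac{d\mu_i}{d\mu_j}\Big|+\frac{d\mu_j}{d\mu_i}\Big).$$
For $\mu\in\mathcal E_{KL}$ the bound is $\mu_i$-integrable. By dominated convergence, $D_{\alpha,b}(\mu)$ is continuous on $Z$.

Every $K_\alpha$ with $\alpha$ not a vertex, and every KL divergence, is a positive multiple of some $D_{\alpha,b}$ with $(\alpha,b)\in Z$. So each triple with $\tau=0$ can be rewritten as $\int_ZD_{\alpha,b}\,dm$.

Let $M$ be the set of all measures on $Z$ with $\int D_{\alpha,b}\,dm\le C$ on $\mathcal D$. Their masses are uniformly bounded, since $D_{\alpha,b}(\sigma)$ is continuous and positive on $Z$. The set $M$ is weakly closed, hence compact. By Theorem 1 and the first part, (1) holds.

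**Third part.** Take a representation (2). Its tail terms are zero. Since $K_\omega(\mu)$ is finite and continuous on $\Omega$ for overlapping $\mu$, it suffices to show that all weights $\beta$ are zero and that the measures have uniformly bounded mass. We can then pass to their weak closure.

On $\mathcal E_{ov}$, consider the experiment that reveals the state with probability $1/2$ and is otherwise uninformative. Its KL divergences are infinite, and $K_\omega=\log2$ on $\Omega_{\mathcal D}$. Both claims follow because its cost is finite.

On $\mathcal E_{ac}$, the experiment $\sum_{k\geq1}2^{-k}\sigma^{2^k}$ has infinite KL divergences, so $\beta=0$. Suppose the representation contains measures $m_k$ of mass exceeding $4^k$. Choose $N_k$ such that $\int(1-H_\alpha(\sigma)^{N_k})\,dm_k\ge4^k$, and put $\mu=\sum_{k\geq1}2^{-k}\sigma^{N_k}\in\mathcal E_{ac}$. Since $K_\alpha\ge1-H_\alpha$, we get $C(\mu)\ge2^k$ for all $k$, a contradiction. ∎

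### B.4 Proof of Proposition 2

A finite-signal experiment is carried by some $\Delta^s$, so tail terms vanish on it by Lemma A.3. The inequality "$\le$" then follows from Blackwell monotonicity of the divergences.

For the reverse inequality, take successively finer finite Borel partitions of $\Delta$, with each cell inside one $\Delta_I$ and with mesh tending to zero. Pooling $\mu$ within cells gives a Blackwell increasing sequence of finite-signal garblings. For $\mu$-almost every $p$, the barycenter of its cell has the same support as $p$ and converges to $p$.

The functions $f_\omega$ and $k_{ij}$ are continuous on each $\Delta_I$, with values in $[0,\infty]$. By bounded convergence and Fatou's lemma, respectively, $K_\omega$ and the KL divergences increase along the sequence to their values at $\mu$. Monotone convergence, applied to each $m$, completes the proof. ∎

### B.5 Proof of Proposition 3

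Let $X$ have the law of $\log(d\mu_1/d\mu_2)$ under $\mu_1$. Mixture convexity of $T$ is immediate. The quantity
$$W_x(\mu)=\sup_B\big(\mu_1(B)-e^x\mu_2(B)\big)=\mathbb E(1-e^{x-X})^+$$
is Blackwell monotone. For every $r>0$, it lies between $(1-e^{-r})\mathbb P(X>x+r)$ and $\mathbb P(X>x)$. So $T=\limsup_xx^2W_x$ is Blackwell monotone.

Let $X$ and $Y$ be independent log-likelihood ratios of experiments with finite $T$. For $\varepsilon\in(0,1)$,
$$\mathbb P(X+Y>x)\le\mathbb P(X>(1-\varepsilon)x)+\mathbb P(Y>(1-\varepsilon)x)+\mathbb P(X>\varepsilon x)\,\mathbb P(Y>\varepsilon x).$$
The last term is $O(x^{-4})$, so $T$ is sub-additive. Since $T=0$ on $\mathcal E_b$, the class $\{T<\infty\}$ is a domain.

For independent copies $X_1,\dots,X_k$ of $X$, apply Bonferroni's inequality to the events $\{X_l>(1+\varepsilon)x,\ \sum_{l'\ne l}X_{l'}>-\varepsilon x\}$. This gives
$$\mathbb P(X_1+\dots+X_k>x)\ge(k-o(1))\,\mathbb P(X>(1+\varepsilon)x)-O(x^{-4}).$$
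Together with sub-additivity, this proves identity additivity.

To see that $T\ne0$, let $\mu_1((y,\infty))=y^{-2}$ for $y\ge1$, and let $d\mu_j\propto e^{-y}d\mu_1$ for $j\ge2$. Then $\mu\in\mathcal E_{KL}$ and $T(\mu)=1$. Finally, $T(\sigma)=0$, while all KL divergences of $\sigma$ and all $K_\omega(\sigma)$ with $\omega\in\Omega_{\mathcal D}$ are positive. This forces $m=0$ and $\beta=0$. ∎

## Appendix C: Sub-additivity Is Not Redundant

For bounded $\mu$ and $k=1,2,3$, let $x_k=-\log\int(d\mu_1/d\mu_2)^{k/4}\,d\mu_2$. Put
$$\Gamma(x)=\frac{\big((5x_2-4x_1-4x_3)^+\big)^3}{(x_1+x_2+x_3)^2},\qquad C(\mu)=x_1+x_2+x_3-\varepsilon\Gamma(x),$$
with $\Gamma(0)=0$. On $\mathbb R^3_+\setminus\{0\}$, the function $\Gamma$ is $C^2$ and homogeneous of degree one, so its gradient is bounded. For small $\varepsilon>0$, the cost $C$ is therefore nonnegative, Blackwell monotone and identity additive.

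Expanding $\int(1-(d\mu_1/d\mu_2)^{1/4})^4\,d\mu_2$ gives
$$0\le2-4e^{-x_1}+6e^{-x_2}-4e^{-x_3}\le4x_1+4x_3-6x_2+3x_2^2.$$
So $\Gamma(x)>0$ forces $x_2>1/3$. The Hessian of $\Gamma$ is thus bounded over all nonzero $x$ that come from experiments. Along a segment of mixtures we have $x_k''=(x_k')^2$, so
$$C''=\sum_k(1-\varepsilon\,\partial_k\Gamma)(x_k')^2-\varepsilon\,\nabla^2\Gamma(x',x').$$
This is nonnegative for small $\varepsilon$, uniformly over segments. If $x=0$ inside a segment, then $x=0$ on all of it. Hence $C$ is mixture convex.

Consider symmetric binary signals that distinguish state 1 from the other states. A very accurate one, $\mu$, has $x$ nearly proportional to $(1,2,1)$, so $\Gamma>0$. A very noisy one, $\nu$, has $x$ nearly proportional to $(3,4,3)$, so $5x_2-4x_1-4x_3<0$. For large $k$, the function $\Gamma$ vanishes at both $\nu^{\otimes k}$ and $\mu\otimes\nu^{\otimes k}$. Therefore $C(\mu\otimes\nu^{\otimes k})>C(\mu)+C(\nu^{\otimes k})$.
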